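\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,enumerate,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\operatorname{P.V.}}
\newcommand{\Ipot}{\mathbf I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Gradient estimates for the parabolic fractional $p$-Laplacian]{Gradient estimates for the parabolic fractional $p$-Laplacian via Riesz potentials}
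\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Keywords}: parabolic fractional $p$-Laplacian, measure data, gradient estimate, Riesz potential, intrinsic scaling.}
\thanks{{\bf MSC 2020}: Primary 35R09, 35K92. Secondary 35B65, 35R06, 31C45}

\begin{document}

\begin{abstract}
We prove that the spatial gradient of a solution to $\partial_tu+(-\Delta_p)^su=\mu$ is bounded pointwise by a linear Riesz potential of the signed measure $\mu$, taken over intrinsic cylinders. The estimate holds for $n\ge2$ and $sp>\max\{1,p-1,n(2-p)\}$, and so covers both degenerate and singular equations. It is the nonlocal counterpart of the theorems of Kuusi and Mingione for the parabolic $p$-Laplacian. It implies a Stein type criterion for the continuity of the gradient and the optimal smoothing effect from measures to Lipschitz functions. For stationary solutions it improves the Wolff potential bound of Li and Zhang. The range of parameters is optimal up to two endpoint cases. In particular, we show that the estimate fails for $sp<1$, an obstruction which has no analogue in the local theory.
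\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be an open set and $I\subset\R$ an open interval. This paper studies the equation
\begin{equation}\label{eq:main}
\partial_tu+(-\Delta_p)^su=\mu\qquad\text{in }\Omega\times I,
\end{equation}
in which $\mu$ is a signed Radon measure and
\[
(-\Delta_p)^su(x):=2\,\PV\int_{\R^n}\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\dd y,\qquad J(r):=|r|^{p-2}r.
\]
Solutions are understood as limits of approximations (SOLA), see Definition~\ref{def:sola}. No initial or exterior condition is imposed.

Except in Theorem~\ref{thm:sharp} and Section~\ref{sec:counter}, we suppose that
\begin{equation}\label{eq:range}
n\ge2,\qquad 0<s<1<p,\qquad sp>\max\{1,\ p-1,\ n(2-p)\}.
\end{equation}
For $p\ge2$ the last condition reduces to $sp>p-1$. We set
\[
\sigma:=sp-p+2,\qquad \beta:=\sigma-1,\qquad \tau:=\min\{\sigma,sp\},\qquad
\vartheta:=\min\Big\{1,\frac{sp+n(p-2)}{\sigma}\Big\},
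\]
so that $1<\tau\le\sigma<2$ and $\vartheta>0$. For $z_0=(x_0,t_0)$ and $r,\lambda>0$, the intrinsic cylinder and the intrinsic Riesz potential are
\[
Q_r^\lambda(z_0):=\overline{B_r(x_0)}\times[t_0-\lambda^{2-p}r^\sigma,t_0],\qquad
\Ipot^\mu_\lambda(z_0,R):=\int_0^R\frac{|\mu|(Q^\lambda_\rho(z_0))}{\rho^{n+1}}\frac{\mathrm d\rho}{\rho}.
\]
We omit $\lambda=1$ and $z_0=0$ from the notation for cylinders. The parameter $\lambda$ stands for the size of the gradient. Indeed,
\begin{equation}\label{eq:scaling}
u^{z_0,r,\lambda}(x,t):=\frac{u(x_0+rx,\,t_0+\lambda^{2-p}r^\sigma t)}{\lambda r}
\end{equation}
solves \eqref{eq:main} with a measure $\widetilde\mu$ such that $|\widetilde\mu|(Q_\rho)=\lambda^{-1}r^{-n-1}|\mu|(Q^\lambda_{r\rho}(z_0))$. In particular $\Ipot_1^{\widetilde\mu}(0,1)=\lambda^{-1}\Ipot^\mu_\lambda(z_0,r)$.

\subsection{Background and main difficulties}
Pointwise gradient bounds by potentials for local nonlinear equations begin with Mingione \cite{M} and with Duzaar and Mingione \cite{DM}, who used Wolff potentials for $p\ge2$. Kuusi and Mingione \cite{KM13} then discovered that the $p$-Laplacian obeys the same Riesz potential bound as the Laplacian. They proved the parabolic version, in terms of intrinsic potentials, in \cite{KM14} for $p\ge2$ and in \cite{KMsing} for $2-\frac1{n+1}<p\le2$. Dong and Zhu \cite{DZ} treated smaller values of $p$.

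Nonlocal nonlinear potential theory starts with the zero order estimates of Kuusi, Mingione and Sire \cite{KMS}. At the gradient level, Kuusi, Nowak and Sire \cite{KNS} considered linear equations. Diening, Kim, Lee and Nowak considered Lipschitz and strongly monotone nonlinearities, in the elliptic case \cite{DKLN} and in the parabolic case \cite{DKLNp}. See also \cite{BLS}. The extension to $p\ne2$ was posed as an open problem in \cite{DKLN,DN}. Li and Zhang \cite{LZ} gave a first answer. For the stationary equation with $p>2$ and $sp>p-1$, they bounded the gradient by the Wolff potential $\mathbf W^{|\mu|}_{\beta/p,p}$. Their proof rests on the $C^{1,\alpha}$ theorem of Giovagnoli, Jesus and Silvestre \cite{GJS}. That theorem has been extended to nonzero data in \cite{GJ} and to $1<p<2$, $sp>p-1$, in \cite{Z}.

For \eqref{eq:main} with $\mu=0$, Lipschitz bounds were obtained in \cite{JSU,P}, and the H\"older continuity of the gradient was proved in \cite{GJSp} for $2<p<2/(1-s)$. To our knowledge, no gradient potential estimate for \eqref{eq:main} is available in the literature for any $p\ne2$. We prove one here, with a linear potential, in the whole range \eqref{eq:range}.

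There are three obstacles. First, the evolution equation is not homogeneous in $u$. The affine decay of \cite{LZ}, which is uniform in the slope, has no counterpart on a fixed family of cylinders. Second, for $p>2$ the nonlocal tail of a solution with measure data need not be bounded in time, whereas this is assumed in \cite{GJSp}. Third, the linearization at the slope $a$ has the kernel $|a\cdot h|^{p-2}|h|^{-n-sp}$, which is infinite on a hyperplane if $p<2$. Distant mass close to this hyperplane has a strong effect on the gradient. This is the origin of the condition $sp>1$.

\subsection{Main results}
Fix any $q>1$ and write $\jb x:=1+|x|$. For a function $g$ on $\R^n$, let
\[
X(g):=\inf_{b\in\R}\int_{\R^n}\frac{|g-b|}{\jb x^{n+\tau}}\dd x,\qquad
Y(g):=\inf_{b\in\R}\int_{\R^n}\frac{|g-b|^{p-1}}{\jb x^{n+sp+1}}\dd x\quad\text{if }p>2,
\]
and $Y:=0$ if $p\le2$. With $\widetilde u=u^{z_0,R,\lambda}$, we measure the size of $u$ by
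\[
\cN_\lambda(u;z_0,R):=\esssup_{-1<t<0}X(\widetilde u(t))+\Big(\int_{-1}^0Y(\widetilde u(t))^q\dd t\Big)^{1/q}.
\]
We say that $\nabla u(z_0)$ exists and equals $a\in\R^n$ if
\begin{equation}\label{eq:gradient}
\lim_{r\to0}\frac1r\fint_{Q_r(z_0)}\big|u-(u(t))_{B_r(x_0)}-a\cdot(x-x_0)\big|\dd x\dd t=0,
\end{equation}
where $(g)_B$ is the average of $g$ over $B$. If $u$ has a weak spatial gradient, the two notions agree almost everywhere, by the Poincar\'e inequality.

\begin{theorem}[Intrinsic Riesz potential estimate]\label{thm:main}
Assume \eqref{eq:range}. There is $C=C(n,s,p,q)$ with the following property. Let $u$ be a SOLA of \eqref{eq:main} and let $Q_R^\lambda(z_0)\subset\Omega\times I$. If
\[
\cN_\lambda(u;z_0,R)\le1\qquad\text{and}\qquad C\,\Ipot^\mu_\lambda(z_0,R)\le\lambda,
\]
then $\nabla u(z_0)$ exists and $|\nabla u(z_0)|\le C\lambda$.
\end{theorem}

The next result involves only standard cylinders. Note that $\vartheta=1$ for $p\ge2$.

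\begin{theorem}[Explicit bound and gradient continuity]\label{thm:cont}
Assume \eqref{eq:range} and let $u$ be a SOLA of \eqref{eq:main}. If $Q_R(z_0)\subset\Omega\times I$ and $\Ipot_1^\mu(z_0,R)<\infty$, then $\nabla u(z_0)$ exists and
\begin{equation}\label{eq:explicit}
|\nabla u(z_0)|\le C\big[1+\cN_1(u;z_0,R)+\Ipot_1^\mu(z_0,R)\big]^{1/\vartheta}.
\end{equation}
If $\Ipot_1^\mu(\cdot,R)\to0$ locally uniformly as $R\to0$, then $\nabla u$ is continuous and is the weak spatial gradient of $u$. This holds whenever $\mu$ belongs locally to the Lorentz space $L^{(n+\sigma)/\beta,1}$.
\end{theorem}

In the whole space the term $\cN_\lambda$ disappears. In the next statement, the part of $\mu$ on $\{t=0\}$ is the initial datum.

\begin{corollary}[The Cauchy problem]\label{cor:cauchy}
Assume \eqref{eq:range}. Let $\mu$ be a measure on $\R^n\times[0,\infty)$ of total variation $m<\infty$. Let $u_j$ be the solutions which vanish for $t\le-1$ and whose data are truncated mollifications of $\mu$. A subsequence converges almost everywhere, and every such limit $u$ satisfies
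\begin{equation}\label{eq:global}
|\nabla u(z_0)|\le C\lambda\qquad\text{whenever}\qquad C\,\Ipot_\lambda^\mu(z_0,\infty)\le\lambda,
\end{equation}
with $C=C(n,s,p)$. Moreover
\[
|\{|\nabla u|>\lambda\}|\le Cm^{\frac{n+\sigma}{n+1}}\lambda^{-\left(p-1+\frac{\beta}{n+1}\right)}\qquad(\lambda>0).
\]
If $\mu$ is concentrated on $\{t=0\}$, then $\nabla u$ is continuous for $t>0$ and
\[
\|\nabla u(t)\|_{L^\infty(\R^n)}\le C\big(m^{\sigma}t^{-n-1}\big)^{\frac1{sp+n(p-2)}}.
\]
\end{corollary}

The last two bounds have the scaling of the fundamental solutions of V\'azquez \cite{V1,V2}. Applying Theorem~\ref{thm:main} to functions which do not depend on time also gives the following by-product.

\begin{corollary}[Stationary solutions]\label{cor:elliptic}
Let $n\ge2$, $p>2$ and $sp>p-1$. Let $u$ be a SOLA, in the sense of \cite{KMS,LZ}, of $(-\Delta_p)^su=\nu$ in a bounded open set $\Omega$ with zero exterior values. If $B_R(x_0)\Subset\Omega$ and the right hand side below is finite, then
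\[
|\nabla u(x_0)|^{p-1}\le C\int_0^R\frac{|\nu|(B_\rho(x_0))}{\rho^{n-\beta}}\frac{\mathrm d\rho}\rho
+CR^{\beta}\int_{\R^n}\frac{|u-(u)_{B_R(x_0)}|^{p-1}}{(R+|x-x_0|)^{n+sp}}\dd x.
\]
\end{corollary}

The first integral is at most $C\,\mathbf W^{|\nu|}_{\beta/p,p}(x_0,2R)^{p-1}$, so this contains the pointwise bound of \cite{LZ}.

We turn to the conditions in \eqref{eq:range}. If $sp\le p-1$, then $\sigma\le1$ and even the Lebesgue measure has infinite potential at every point. The other two conditions are needed as well.

\begin{theorem}[Optimality of the range]\label{thm:sharp}
Let $n\ge2$, $0<s<1<p$ and $sp>p-1$. If $sp<1$ or $sp<n(2-p)$, then the assertion of Theorem~\ref{thm:main} is false for every constant $C$, even for bounded weak solutions with bounded data.
\end{theorem}

We do not decide the endpoint cases $sp=1$ and $sp=n(2-p)$ with $p<2$. Our constants come from compactness, and we do not claim that they stay bounded as $s\to1$.

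\subsection{Strategy of proof}
Like \cite{KNS,LZ}, we approximate $u$ by affine functions. Our excess is of $L^1$ type in space, so that it is linear in $\mu$. It is taken modulo functions of time, which gives the nonlinear tail one more power of decay. The latter device also appears in \cite{GJSp}.

The first step concerns slopes which stay away from $0$ and $\infty$. If the excess is small, it decays geometrically up to an error which is linear in $\mu$ (Proposition~\ref{prop:linear}). This is proved by linearization, directly for measure data, using estimates of Boccardo--Gallou\"et type \cite{BG}. Compactness arguments with measure data were used in \cite{KM18}. Blowing up to an entire linear solution follows Serra \cite{S}, and the stationary equation was linearized at large slopes in \cite{LZ,Z}.

The second step shows that solutions with $\mu=0$ are uniformly differentiable, with constants depending only on our weak excess (Lemma~\ref{lem:unif}). Its core is a rigidity property: an ancient solution whose gradient attains its maximal length is affine. The outline is the alternative of DiBenedetto and Friedman \cite{DF}. The idea of using long range interactions in place of coercivity in a level set argument comes from \cite{GJS}, and a Liouville theorem for stationary Lipschitz solutions is proved in \cite{Z}. We use none of these regularity theorems in the proofs.

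The last step is a stopping argument in the spirit of \cite{KM13,KM14}. As long as the slope is small, the second step keeps the solution bounded from one scale to the next. Once the slope is not small, the first step controls all remaining scales.

Section~\ref{sec:prelim} introduces the excess and the approximation by Lipschitz solutions. The three steps occupy Sections~\ref{sec:linear}, \ref{sec:hom} and~\ref{sec:potential}. Section~\ref{sec:counter} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}
Constants $C,c>0$ depend on $n,s,p,q$ and on the parameters fixed in the statement under consideration. We write
\[
h:=x-y,\qquad K:=|h|^{-n-sp},\qquad \delta g:=g(x)-g(y),\qquad
\cE(u,\varphi):=\iint_{\R^n\times\R^n}J(\delta u)\,\delta\varphi\,K\dd x\dd y,
\]
and $[g]^p:=\cE(g,g)$. We abbreviate $g_r:=g^{0,r,1}$, and we often omit differentials.

\subsection{Weak solutions and SOLA}
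Let $L^r_\gamma:=L^r(\R^n;\jb x^{-n-\gamma}\dd x)$. For a compact interval $I'$ and $1\le\ell\le\infty$, put
\[
\|u\|_{\ell,I'}:=\|u\|_{L^\ell(I';L^1_\tau)}+\|u\|_{L^{(p-1)q}(I';L^{p-1}_{sp})},
\]
where the second term is omitted if $p\le2$.

\begin{definition}[Weak solution]
Let $f\in L^2_{\rm loc}(\Omega\times I)$. A weak solution with datum $f$ is a function $u\in C(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))$ such that $\|u\|_{\infty,I'}<\infty$ for all compact $I'\subset I$ and
\[
-\iint u\,\partial_t\varphi+\int\cE(u,\varphi)\dd t=\iint f\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega\times I).
\]
\end{definition}

\begin{definition}[SOLA]\label{def:sola}
A function $u$ on $\R^n\times I$ is a SOLA of \eqref{eq:main} if there are weak solutions $u_j$, with data $\mu_j\to\mu$ in the sense of distributions, such that
\[
\|u\|_{\infty,I'}<\infty,\qquad \|u_j-u\|_{\ell,I'}\to0,\qquad \limsup_{j\to\infty}|\mu_j|(\overline B\times I')\le|\mu|(\overline B\times I')
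\]
for all $\ell<\infty$, all balls $B\Subset\Omega$ and all compact intervals $I'\subset I$.
\end{definition}

Weak solutions are SOLA, and the class is invariant under \eqref{eq:scaling}. Decreasing $q$ enlarges the class and decreases $\cN_\lambda$. We therefore fix
\begin{gather*}
\kappa:=\frac12\min\Big\{\frac\sigma n,\ p-2+\frac{sp}n\Big\},\qquad \xi:=\frac\kappa{2p},\qquad 1<q\le1+\frac\kappa p,\\
\ell:=\max\Big\{\frac{p+1}\xi,\ \frac q{q-1},\ \frac{2\sigma}{\tau-1}\Big\},\qquad
\alpha:=\frac12\min\Big\{\tau-1-\frac\sigma\ell,\ \sigma-\frac\sigma q\Big\}.
\end{gather*}
By \eqref{eq:range}, both $\kappa$ and $\alpha$ lie in $(0,1/2)$.

\subsection{The affine excess}
We define
\[
\|g\|_*:=\|X(g(t))\|_{L^\ell(-1,0)}+\|Y(g(t))\|_{L^q(-1,0)},\qquad
E(u,a;r):=\|u_r-a\cdot x\|_*.
\]
Thus $\|g\|_*\le\cN_1(g;0,1)$. Fix an even function $0\le\phi\in C_c^\infty(B_{1/4})$ with $\int\phi=1$, and set $\overline g:=\int g\phi\dd x$. Up to a constant factor, the infima in $X(g)$ and $Y(g)$ are attained at $b=\overline g$.

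\begin{lemma}\label{lem:excess}
Let $N_0:=n+p+2$, and let $r_\lambda:=\lambda^{-(2-p)_+/\sigma}$ for $\lambda\ge1$.
\begin{enumerate}[\rm(a)]
\item $\|g+g'\|_*\le C(\|g\|_*+\|g'\|_*)$ and $c|a|\le\|a\cdot x\|_*\le C|a|(1+|a|)^p$.
\item If $Q_r^\lambda(z)\subset Q_1$, then $\|g^{z,r,\lambda}\|_*\le C(\lambda)r^{-N_0}\|g\|_*$, with $C(\lambda)$ locally bounded on $(0,\infty)$.
\item If $\lambda\ge1$, then $Q^\lambda_{r_\lambda\rho}\subset Q_\rho$ for all $\rho>0$, and
\[
\|g^{0,r_\lambda,\lambda}\|_*\le C\lambda^{-\vartheta/2}\|g\|_*,\qquad \cN_\lambda(g;0,r_\lambda)\le C\lambda^{-\vartheta}\cN_1(g;0,1).
\]
\item If $|\nabla g|\le\Lambda$ in $Q_1$, $r\le1$ and $-1<t<0$, then
\[
X(g_r(t))\le C\Lambda+Cr^{\tau-1}X(g(r^\sigma t)),\qquad Y(g_r(t))\le C\Lambda^{p-1}+Cr^{\sigma}Y(g(r^\sigma t)).
\]
In particular $\|g_r\|_*\le C\Lambda(1+\Lambda)^p+Cr^{2\alpha}\|g\|_*$.
\end{enumerate}
\end{lemma}

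\begin{proof}
Part (a) holds because $\tau>1$ and $sp+1>p-1$. If $|x_0|\le1$ and $r\le1$, then $\jb x\le2\jb{(x-x_0)/r}$. Hence, with $T=\lambda^{2-p}r^\sigma$, passing from $g$ to $g^{z,r,\lambda}$ multiplies the two parts of $\|g\|_*$ by at most
\[
Cr^{-n}(\lambda r)^{-1}T^{-1/\ell}\qquad\text{and}\qquad Cr^{-n}(\lambda r)^{1-p}T^{-1/q}.
\]
For $\cN$ the factor $T^{-1/\ell}$ is absent. This gives (b). It also gives (c), since then $T=\lambda^{-(p-2)_+}$, $\lambda r_\lambda^{n+1}=\lambda^\vartheta$ and $\ell\ge2p$. For (d), take $b=g_r(0,t)$, split the integrals at $|x|=1/r$, and use $|g(0,\cdot)-\overline g|\le\Lambda$.
\end{proof}

For $R\ge1$ we introduce the tails
\[
T_1(g;R):=\int_{|y|>R}\frac{|g(y)|}{|y|^{n+\tau}}\dd y,\qquad T_2(g;R):=\int_{|y|>R}\frac{|g(y)|^{p-1}}{|y|^{n+sp+1}}\dd y\quad\text{if }p>2,
\]
and $T_2:=0$ if $p\le2$.

\begin{lemma}\label{lem:tails}
If $\overline g\equiv0$ and $\|g_\rho\|_*\le H$ for $1\le\rho\le R$, then
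\[
\|T_1(g;R)\|_{L^\ell(-1,0)}+\|T_2(g;R)\|_{L^q(-1,0)}\le CR^{-2\alpha}H.
\]
\end{lemma}

\begin{proof}
Let $b_\rho(t):=\int g(\rho x,t)\phi(x)\dd x$, and let $X_\rho(t)$ and $Y_\rho(t)$ be the values of $X$ and $Y$ at $g(\rho\,\cdot,t)/\rho$. On $(-1,0)$ we have $\|X_\rho\|_{L^\ell}\le\rho^{\sigma/\ell}H$. For $\rho/2\le\rho'\le\rho$ we have $|b_\rho-b_{\rho'}|\le C\rho X_\rho$. Since $b_1=0$, a dyadic sum gives $\|b_R\|_{L^\ell}\le CR^{1+\sigma/\ell}H$. The bound for $T_1$ now follows from
\[
T_1(g;R)\le CR^{1-\tau}X_R+CR^{-\tau}|b_R|.
\]
If $p>2$, then $\|Y_\rho\|_{L^q}\le\rho^{\sigma/q}H$ and $|b_\rho-b_{\rho'}|\le C\rho Y_\rho^{1/(p-1)}$. A dyadic sum in $L^{(p-1)q}$ gives $\||b_R|^{p-1}\|_{L^q}\le CR^{p-1+\sigma/q}H$. Finally $T_2(g;R)\le CR^{-\sigma}Y_R+CR^{-sp-1}|b_R|^{p-1}$.
\end{proof}

\subsection{Regular solutions and comparison estimates}
The functional $[\,\cdot\,]^p/p$ is convex and lower semicontinuous on $L^2(\R^n)$. By the theory of gradient flows \cite{B}, each $f\in C_c^\infty(\R^{n+1})$ determines a unique $u\in W^{1,2}_{\rm loc}(\R;L^2(\R^n))$ which vanishes for very negative times, has $[u(t)]$ locally bounded, and satisfies
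\[
\int\partial_tu\,\varphi+\cE(u,\varphi)=\int f\varphi\qquad\text{for a.e. }t\text{ and all }\varphi\in L^2(\R^n)\text{ with }[\varphi]<\infty.
\]
We call $u$ the \emph{regular solution} with datum $f$. Testing with nondecreasing functions of the difference of two regular solutions gives the standard contraction property (see \cite{MRT})
\begin{equation}\label{eq:contraction}
\|u_1(t)-u_2(t)\|_{L^r(\R^n)}\le\int_{-\infty}^t\|f_1-f_2\|_{L^r(\R^n)},\qquad r\in\{1,\infty\}.
\end{equation}
Applied to translates, it shows that regular solutions are bounded and Lipschitz on $\R^{n+1}$. We use this fact only qualitatively.

\begin{lemma}\label{lem:comparison}
Let $u_1,u_2$ be regular solutions, $w:=u_1-u_2$ and $m:=\iint_{\{t<0\}}|f_1-f_2|$. If $p\ge2$ or $u_2=0$, then
\begin{equation}\label{eq:marc}
|\{t<0,\ |w|>k\}|\le Cm^{1+sp/n}k^{-(p-1+sp/n)}\qquad(k>0).
\end{equation}
In all cases, $m\le1$ implies $\cN_1(w;0,1)\le Cm^{1/q}$.
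\end{lemma}

\begin{proof}
Let $w_k:=\max\{-k,\min\{w,k\}\}$. If $p\ge2$ or $u_2=0$, then $(J(\delta u_1)-J(\delta u_2))\delta w_k\ge c|\delta w_k|^p$. Testing with $w_k$ gives $\int_{-\infty}^0[w_k]^p\dd t\le Ckm$. By \eqref{eq:contraction}, at each time $t<0$ we have $|w|\le k/2$ on at least half of every ball of radius $\rho=(Cm/k)^{1/n}$. Hence $[w_k(t)]^p\ge ck^p\rho^{-sp}|\{|w(t)|>k\}|$, and \eqref{eq:marc} follows.

For the last claim take $b=0$. Then $X(w(t))\le m$. If $p>2$, then $1<(p-1)q<p-1+sp/n$, so \eqref{eq:contraction} and \eqref{eq:marc} give $\int_{-1}^0\int|w|^{(p-1)q}\le Cm$. Jensen's inequality bounds the term with $Y$.
\end{proof}

The bounds \eqref{eq:contraction} and \eqref{eq:marc}, with $u_2=0$, also hold for the usual approximations of a Cauchy--Dirichlet problem with zero exterior values. Since $p-1+sp/n>\max\{1,(p-1)q\}$, Vitali's theorem turns almost everywhere convergence into the convergence required in Definition~\ref{def:sola}. Thus that definition includes the SOLA of such problems.

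\begin{lemma}\label{lem:approx}
Let $u$ be a SOLA and let $Q=\overline B\times I'$ be a compact cylinder in $\Omega\times I$. There are regular solutions $u_j$ with $\|u_j-u\|_{\ell,I'}\to0$ and $\limsup_j\iint_Q|f_j|\le|\mu|(Q)$.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $u$ is a weak solution with datum $f$. Take $\eta\in C_c^\infty(\Omega)$ equal to one on a ball $B'\Supset B$, and $\zeta\in C_c^\infty(I)$ equal to one near $I'$. Let $g\in C_c^\infty((\R^n\setminus\overline{B'})\times I)$ approximate $(1-\eta)u$ in the norm $\|\cdot\|_{\ell,I'}$. Put
\[
U:=\zeta\eta u+g,\qquad F:=\partial_tU+(-\Delta_p)^sU\quad\text{in }\R^{n+1}.
\]
In a neighbourhood of $Q$,
\[
F-f=2\int_{\R^n\setminus B'}\big[J(u(x)-U(y))-J(u(x)-u(y))\big]K\dd y.
\]
This is small in $L^1(Q)$ when $\|U-u\|_{\ell,I'}$ is small. Here we use H\"older's inequality if $p>2$, and the H\"older continuity of $J$ if $p\le2$. So it suffices to approximate $U$.

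The function $U$ has compact support and lies in $C(\R;L^2)\cap L^p(\R;W^{s,p})$. By the equation for $u$, we have $\partial_tU\in L^{p'}(\R;(W^{s,p})')+L^1(\R;L^2)$. Far from the support, $|(-\Delta_p)^sU|\le C|x|^{-n-sp}\int|U(t)|^{p-1}$. Hence $F=F^1+F^2$, where $F^1\in L^{p'}(\R;(W^{s,p})')$ has compact support and $F^2\in L^1(\R;L^2)$. Mollifying and cutting off far away, we find $f_j\in C_c^\infty(\R^{n+1})$ which converge to $F$ in the sense of this decomposition and in $L^1(Q)$.

Let $u_j$ be the corresponding regular solutions. On a bounded set, the $W^{s,p}$ norm is controlled by $[\,\cdot\,]+\|\cdot\|_{L^2}$. So testing with $u_j$ bounds $\sup_t\|u_j\|_{L^2}$ and $\int[u_j]^p\dd t$. Testing the difference of the equations with $u_j-U$ then gives
\[
\sup_t\|u_j-U\|_{L^2}^2+\int\big(\cE(u_j,u_j-U)-\cE(U,u_j-U)\big)\dd t\longrightarrow0.
\]
Thus $u_j\to U$ in $L^\infty(\R;L^1_\tau)$. If $p>2$, also $\int[u_j-U]^p\dd t\to0$, so that $u_j\to U$ in $L^p(\R^n\times I')$. This is enough because $(p-1)q\le p$.
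\end{proof}

\section{Linearization at a nonzero slope}\label{sec:linear}

\subsection{The equation for the affine remainder}
Let $u$ be a regular solution with datum $f$. Let $A^{-1}\le|a|\le A$ and $0<\eps\le1$. We set
\begin{equation}\label{eq:wG}
w:=\frac{u-a\cdot x-\overline u(t)}\eps,\qquad G:=\frac{J(a\cdot h+\eps\delta w)-J(a\cdot h)}\eps .
\end{equation}
Then $\overline w=0$, $G$ is antisymmetric in $(x,y)$, and
\begin{equation}\label{eq:G}
G\,\delta w\ge0,\qquad c|G|\le|\delta w|\big(|a\cdot h|+\eps|\delta w|\big)^{p-2}\le C|G|.
\end{equation}
Let $\varphi$ be Lipschitz with compact support. Since $sp>p-1$, the integral $\cE(a\cdot x,\varphi)$ converges absolutely, and it vanishes because $J$ is odd. Therefore
\begin{equation}\label{eq:remainder}
\int\partial_tw\,\varphi+\iint G\,\delta\varphi^\circ K=\frac1\eps\int f\varphi^\circ,\qquad \varphi^\circ:=\varphi-\phi\int\varphi .
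\end{equation}
Note that $\int\varphi^\circ=0$. Let $\iota:=\eps^{p-2}$ if $p>2$ and $\iota:=0$ otherwise, and put
\[
W:=1+|w|,\qquad \Gamma(W):=W+\iota W^{p-1}.
\]
For any function $g$ we write $g^\vee:=\max\{g(x),g(y)\}$. Constants in this section may depend on $A$, but never on $\eps$.

\begin{lemma}\label{lem:far}
Let $R\ge2$ and let $\varphi$ vanish outside $B_1$, with $|\varphi|\le1$ and $\int\varphi=0$. At each time,
\[
\Big|\int_{|y|>R}\int_{B_1}G\,K\varphi(x)\dd x\dd y\Big|\le C\Big[R^{-\sigma}\int_{B_1}\Gamma(W)+T_1(w;R)+\iota\,T_2(w;R)\int_{B_1}W\Big].
\]
\end{lemma}

\begin{proof}
If $p\le2$, then $|G|\le C(|w(x)|+|w(y)|)|a\cdot h|^{p-2}$ and $\tau=sp$. The claim follows from $\int_{|y|>R}|a\cdot h|^{p-2}K\dd y\le CR^{-\sigma}$ and $\int_{B_1}|a\cdot h|^{p-2}\dd x\le C$.

Let $p>2$, so that $\tau=\sigma$, and put $Z:=\eps|w|$. If $Z(y)\le|y|$, then \eqref{eq:G} gives
\[
|G|\le C(|w(x)|+|w(y)|)|y|^{p-2}+C\iota|w(x)|^{p-1},
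\]
which is sufficient. If $Z(y)>|y|$, we use $\int\varphi=0$ to subtract a quantity independent of $x$. Let $P:=-a\cdot y-\eps w(y)$. Then $|P|\le CZ(y)$ and $\eps G=J(P+a\cdot x+\eps w(x))-J(a\cdot h)$. Hence
\begin{align*}
|y|^{n+sp}\big|\eps GK-J(P)|y|^{-n-sp}\big|
&\le C\Big[(1+Z(x))(Z(x)+Z(y))^{p-2}+\frac{Z(y)^{p-1}}{|y|}+|y|^{p-1}\Big]\\
&\le C\Big[Z(x)^{p-1}+W(x)\frac{Z(y)^{p-1}}{|y|}+Z(y)|y|^{p-2}\Big].
\end{align*}
We divide by $\eps|y|^{n+sp}$ and integrate.
\end{proof}

Suppose that $E(u,a;\rho)\le H\eps\rho^\alpha$ for $1\le\rho\le R$, and let $1\le T\le R/2$. Let $\varphi$ be bounded and supported in $Q_T$, with $\int\varphi(t)\dd x=0$ for all $t$. We apply Lemmas~\ref{lem:tails} and~\ref{lem:far} after rescaling by $T$. Since $1/\ell+1/q\le1$, we obtain
\begin{equation}\label{eq:farsmall}
\int\Big|\int_{|y|>R}\int_{B_T}G\,K\varphi(x,t)\dd x\dd y\Big|\dd t\le C(H,T)\,\|\varphi\|_{L^\infty}R^{-\alpha}.
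\end{equation}

\subsection{Estimates below the energy space}
Let $I_*:=(-2^{-\sigma},0)$.

\begin{lemma}\label{lem:BG}
If $E(u,a;1)+\iint_{Q_1}|f|\le H\eps$, then
\[
\sup_{t\in I_*}\int_{B_{1/2}}W+\iint_{Q_{1/2}}W^\kappa\Gamma(W)+\int_{I_*}\iint_{B_{1/2}\times B_{1/2}}\frac{G\,\delta w}{(W^\vee)^{1+\xi}}K\le C(A,H).
\]
\end{lemma}

\begin{proof}
Put $\mathfrak m(t):=\int_{B_2}W$. The hypothesis bounds $\mathfrak m$ and $T_1(w;2)$ in $L^\ell(-1,0)$. It bounds $\int_{B_2}\Gamma(W)$ and $\iota T_2(w;2)$ in $L^q(-1,0)$.

\smallskip\noindent\textbf{Step 1: the test function.}
Take cutoffs $\eta\in C_c^\infty(B_1)$ and $\zeta\in C^\infty(\R)$ with values in $[0,1]$, such that $\eta=1$ on $B_{1/2}$, $\zeta=1$ on $I_*$ and $\zeta(-1)=0$. Let
\[
\chi:=\zeta\eta,\qquad N:=2p+2,\qquad \psi(r):=\sign(r)\big(1-(1+|r|)^{-\xi}\big),\qquad \varphi:=\chi^N\psi(w).
\]
We have $|\psi|\le1$ and $\psi'(r)=\xi(1+|r|)^{-1-\xi}$. Also $|\int\varphi|\le C\zeta^N$, and $\eta^\vee=1$ wherever $\delta\phi\ne0$. Therefore
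\begin{equation}\label{eq:BG1}
G\,\delta\varphi^\circ\ge\xi\,(\chi^\vee)^N\frac{G\,\delta w}{(W^\vee)^{1+\xi}}-C(\chi^\vee)^{N-1}|G||h|.
\end{equation}
Set
\[
\mathcal D(t):=\iint_{B_2\times B_2}(\chi^\vee)^N\frac{G\,\delta w}{(W^\vee)^{1+\xi}}K.
\]

\smallskip\noindent\textbf{Step 2: the error term.}
Let $V\ge1$. Distinguishing whether $|\delta w|$ exceeds $V(W^\vee)^{1+\xi}|h|$, we get from \eqref{eq:G}
\begin{equation}\label{eq:young}
|G||h|\le\frac1V\frac{G\,\delta w}{(W^\vee)^{1+\xi}}+CV^p(W^\vee)^{\kappa/2}\Gamma(W^\vee)\,|h|^p\Big(1+\Big|a\cdot\frac h{|h|}\Big|^{p-2}\Big).
\end{equation}
Here we used $p\xi=\kappa/2$. After multiplication by $K$, the factor depending on $h$ lies in $L^r_{\rm loc}(\R^n)$ for some $r>1$.

Choose $c_0>0$ so that $|h|<c_0\chi^\vee$ implies $\min\{\chi(x),\chi(y)\}\ge\chi^\vee/2$. For such pairs we use \eqref{eq:young} with $V=V_0/\chi^\vee$ and $V_0$ large. For the other pairs in $B_2\times B_2$,
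\[
(\chi^\vee)^{N-1}|G||h|\le C\,\Gamma(W^\vee)(1+|a\cdot h|^{p-2})|h|^N.
\]
Since $N-1-p=N/2$, the integral over $B_2\times B_2$ of the last term in \eqref{eq:BG1}, against $K$, is at most
\[
\frac\xi2\mathcal D(t)+C\int\chi^{N/2}W^{\kappa/2}\Gamma(W)+C\int_{B_2}\Gamma(W).
\]
Lemma~\ref{lem:far} controls the pairs outside $B_2\times B_2$. The primitive $\Psi(r):=\int_0^r\psi$ satisfies $c|r|-1\le\Psi(r)\le|r|$. Integrating \eqref{eq:remainder} in time, we arrive at
\begin{equation}\label{eq:BG2}
\sup_{-1<t<0}\int\chi^NW+\int_{-1}^0\mathcal D\le C+C\iint_{Q_1}\chi^{N/2}W^{\kappa/2}\Gamma(W).
\end{equation}

\smallskip\noindent\textbf{Step 3: the gain of integrability.}
Fix $t$ and $x\in B_1$ with $W(x)^\xi\ge C_0\mathfrak m(t)$, and put $\rho:=W(x)^{-(1-\xi)/n}\le1$. The set $\{y\in B_2:W(y)>W(x)/2\}$ has measure at most $2\rho^n/C_0$. If $C_0$ is large, there is thus a set of $y\in B_\rho(x)$, of measure $c\rho^n$, on which $W(y)\le W(x)/2$ and $|a\cdot h|\ge|a|\rho/2$. Writing $W=W(x)$, we conclude that
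\[
\int_{B_2}\frac{G\,\delta w}{(W^\vee)^{1+\xi}}K\dd y\ge cW^{1-\xi}(\rho+\eps W)^{p-2}\rho^{-sp}.
\]
For $p\ge2$ the right hand side is at least $cW^{-\xi}\rho^{-\sigma}\Gamma(W)$. For $p<2$ it is at least $cW^{p-1-\xi}\rho^{-sp}$. In both cases it is at least $cW^{2\kappa-2\xi}\Gamma(W)\ge cW^\kappa\Gamma(W)$. At the remaining points $x$ we have $W^\kappa\Gamma(W)\le2W^{p+1}\le C\mathfrak m^{(p+1)/\xi}$. Since $\ell\ge(p+1)/\xi$,
\[
\iint_{Q_1}\chi^NW^\kappa\Gamma(W)\le C+C\int_{-1}^0\mathcal D.
\]
By the Cauchy--Schwarz inequality, the last term in \eqref{eq:BG2} is at most $C(\iint_{Q_1}\chi^NW^\kappa\Gamma(W))^{1/2}$. All these quantities are finite, so it can be absorbed.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(u_j,a_j,\eps_j)$ satisfy the hypothesis of Lemma~\ref{lem:BG} with fixed $A$ and $H$, and let $a_j\to a$. Then $G_j|h|K$ is equi-integrable on $B_{1/2}\times B_{1/2}\times I_*$, and $(w_j)$ is relatively compact in $L^1(Q_{1/4})$.
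\end{lemma}

\begin{proof}
Multiply \eqref{eq:young} by $K$. By Lemma~\ref{lem:BG}, the first term has integral at most $C/V$. For fixed $V$, the second is bounded in $L^r$ for some $r>1$. This proves the first claim.

For $\rho<1/8$, let $\chi_\rho$ be a mollifier at scale $\rho$ supported in $\{\rho/2\le|h|\le\rho,\ |a\cdot h|\ge|a||h|/2\}$. On this set, for all large $j$, \eqref{eq:G} gives $G_j\delta w_jK\ge c\rho^{-n-\tau}|\delta w_j|^2/W_j^\vee$. Hence
\[
\iint_{Q_{1/4}}\int\chi_\rho(h)\frac{|\delta w_j|^2}{(W_j^\vee)^3}\dd y\dd x\dd t\le C\rho^\tau.
\]
The $W_j$ are bounded in $L^{1+\kappa}(Q_{1/2})$. It follows that $w_j-w_j*\chi_\rho\to0$ in $L^1(Q_{1/4})$ as $\rho\to0$, uniformly in $j$. For fixed $\rho$, the functions $w_j*\chi_\rho$ are bounded in $W^{1,1}(Q_{1/4})$. For the time derivative this follows from \eqref{eq:remainder}, the first claim, the bound on $\int_{B_2}\Gamma(W_j)$ and Lemma~\ref{lem:far}. The second claim follows.
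\end{proof}

\subsection{A Liouville theorem for the linearized equation}
For $a\ne0$, let
\begin{equation}\label{eq:L}
L\varphi(x):=2(p-1)\,\PV\int\delta\varphi\,|a\cdot h|^{p-2}K\dd y.
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $w\in L^1_{\rm loc}((-\infty,0];L^1_\tau)$ satisfy $\overline w=0$ and $\int_{-1}^0X(w_R(t))\dd t\le CR^\alpha$ for $R\ge1$. Suppose that $\iint w(L\varphi-\partial_t\varphi)=0$ for all $\varphi\in C_c^\infty(\R^n\times(-\infty,0))$ with $\int\varphi(t)\dd x\equiv0$. Then $w=a'\cdot x$ for some $a'\in\R^n$.
\end{lemma}

\begin{proof}
Let $\mathcal S_\tau$ be the space of smooth functions all of whose derivatives, of order zero included, are $O(\jb x^{-n-\tau})$. The heat kernel of $L$ is $P_t(x)=t^{-n/\sigma}P_1(t^{-1/\sigma}x)$. We first check that $P_1\in\mathcal S_\tau$. Bounds of this kind are known, see \cite{W}.

Let $\nu$ be the restriction of the kernel of $L$ to $\{|h|>1\}$, regarded as a finite measure. It satisfies $\nu(B_1(x))\le C\jb x^{-n-\tau}$. So convolution with $\nu$ is bounded for the norm $\sup\jb x^{n+\tau}|g|$, and $L$ maps $\mathcal S_\tau$ into itself. The part of $L$ with $|h|\le1$ has a smooth symbol, which is at least $c|\zeta|^\sigma-C$ at the frequency $\zeta$ and has polynomially bounded derivatives. Its heat kernel $S$ at time one is thus a Schwartz function. Hence
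\[
P_1=e^{-\nu(\R^n)}\sum_{k\ge0}\frac{\nu^{*k}*S}{k!}\in\mathcal S_\tau .
\]

By cutting off and correcting the mean with $\phi$, the equation extends to test functions with values in $\mathcal S_\tau$ and zero mean. Let $\psi\in C_c^\infty(\R^n)$ and let $t_2<t_1$ be Lebesgue points of $t\mapsto w(t)\in L^1_\tau$. Testing with $P_{t_1-t}*\partial_i\psi$, times a cutoff in $t$, we get
\begin{equation}\label{eq:duality}
\int w(t_1)\,\partial_i\psi=\int w(t_2)\,P_{t_1-t_2}*\partial_i\psi .
\end{equation}
For large $R$, choose $t_2\in(-R^\sigma,-R^\sigma/2)$ with $X(w_R(t_2/R^\sigma))\le CR^\alpha$. Since $|P_{t_1-t_2}*\partial_{ik}\psi|\le CR^{-n-2}\jb{x/R}^{-n-\tau}$, we obtain $|\int w(t_1)\partial_{ik}\psi|\le CR^{\alpha-1}\to0$. So $w(t)$ is affine for almost every $t$. By \eqref{eq:duality} its slope is constant in time, and $\overline w=0$ removes the constant term.
\end{proof}

\subsection{Affine decay with a linear error}
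\begin{lemma}\label{lem:improve}
For $A\ge1$ and $\gamma\in(0,1)$ there are $k_0\in\mathbb N$ and $\eps_0>0$ with the following property. Let $R_0:=2^{k_0}$, let $u$ be a SOLA near $Q_{R_0}$, and let $A^{-1}\le|a|\le A$ and $0<\eps\le\eps_0$. If
\[
E(u,a;\rho)\le\eps\rho^\alpha\quad(1\le\rho\le R_0),\qquad |\mu|(Q_{R_0})\le\eps_0\eps,
\]
then $E(u,a';1)\le\gamma\eps$ for some $a'\in\R^n$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(u_j,a_j,\eps_j)$ with $k_0=j$, $\eps_0=1/j$ and $a_j\to a$. By Lemma~\ref{lem:approx} we may replace $u_j$ by a regular solution such that
\[
E(u_j,a_j;\rho)\le C\eps_j\rho^\alpha\quad(1\le\rho\le2^j),\qquad \iint_{Q_{2^j}}|f_j|\le\frac{2\eps_j}j,\qquad \inf_{a'}E(u_j,a';1)\ge c\gamma\eps_j.
\]
Define $w_j$ and $G_j$ by \eqref{eq:wG}. We apply Lemmas~\ref{lem:BG} and~\ref{lem:compact} to $(u_j)_R$ for each fixed $R$. The remainder associated with $(u_j)_R$ differs from $(w_j)_R$ by a function of time. Since $\overline{w_j}=0$, this function is a weighted average of that remainder. So all conclusions pass to $w_j$, with constants depending on $R$.

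Along a subsequence, $w_j\to w$ almost everywhere and in $L^1(Q_R)$ for every $R$. Since $\eps_j\to0$, we have $G_j\to(p-1)|a\cdot h|^{p-2}\delta w$ almost everywhere. By Fatou's lemma, $w$ has the growth required in Lemma~\ref{lem:liouville}. We pass to the limit in \eqref{eq:remainder}, using Vitali's theorem on $B_R\times B_R$ and \eqref{eq:farsmall} outside, and then let $R\to\infty$. This gives the equation in Lemma~\ref{lem:liouville}. Hence $w=a'\cdot x$.

Put $\widetilde w_j:=w_j-a'\cdot x$. Then
\[
\eps_j^{-1}E(u_j,a_j+\eps_ja';1)=\|X(\widetilde w_j)\|_{L^\ell(-1,0)}+\iota_j\|Y(\widetilde w_j)\|_{L^q(-1,0)}.
\]
We take $b=0$ in $X$ and $Y$. By Lemma~\ref{lem:tails}, the region $|x|>R$ contributes at most $CR^{-\alpha}$. The functions $t\mapsto\int_{B_R}|\widetilde w_j|$ are uniformly bounded and tend to zero in $L^1(-1,0)$, hence in $L^\ell(-1,0)$. If $p>2$, then $(p-1)q\le p-1+\kappa$ gives
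\[
\int_{-1}^0\Big(\iota_j\int_{B_R}|\widetilde w_j|^{p-1}\Big)^q\dd t\le C(R)\,\iota_j^{q-1}\iint_{Q_R}W_j^\kappa\Gamma(W_j)\longrightarrow0.
\]
Thus $E(u_j,a_j+\eps_ja';1)=o(\eps_j)$, a contradiction.
\end{proof}

We set
\[
D(r):=\frac{|\mu|(Q_r)}{r^{n+1}},\qquad \Sigma(r):=\sum_{k\ge0}D(2^{-k}r).
\]
Monotonicity of $|\mu|$ gives $\Sigma(r')\le C\Sigma(r)$ for $r'\le r$, and $\Sigma(r/2)\le C\,\Ipot_1^\mu(0,r)$.

\begin{proposition}\label{prop:linear}
For $A\ge1$ there are $\eps_1(A)>0$ and $C_1(A)\ge1$ with the following property. Let $u$ be a SOLA near $Q_1$, let $A^{-1}\le|a|\le A$, and suppose that $E(u,a;1)+\Sigma(1)\le\eps$, where $0<\eps\le\eps_1(A)$. Then
\[
E(u,a;r)\le C_1(A)\,\eps\qquad(0<r\le1).
\]
If $\Sigma(1)=0$, there is $a_*$ with $|a_*-a|\le C_1(A)\eps$ and $E(u,a_*;r)\le C_1(A)\eps r^\alpha$ for $0<r\le1$.
\end{proposition}

\begin{proof}
For a constant $C'$ to be chosen, let
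\[
\Theta_k:=C'\Big(2^{-k\alpha}\eps+\sum_{i=0}^k2^{-(k-i)\alpha}D(2^{-i})\Big).
\]
Then $\Theta_{k-i}\le2^{i\alpha}\Theta_k$ and $\sum_k\Theta_k\le CC'\eps$. We construct vectors $a_k$, with $a_0=a$, such that
\begin{equation}\label{eq:induction}
E(u,a_k;2^{-k})\le\Theta_k .
\end{equation}
Suppose that this holds for all indices below $k$. Lemma~\ref{lem:excess} gives $|a_i-a_{i-1}|\le C\Theta_i$ for $1\le i<k$. If $C'\eps$ is small, it follows that $(2A)^{-1}\le|a_{k-1}|\le2A$ and $|a_{k-1}-a_{k-i}|\le\min\{1,C2^{i\alpha}\Theta_k\}$ for $1\le i\le k$. By Lemma~\ref{lem:excess} again,
\[
E(u,a_{k-1};2^{-k}\rho)\le C''\rho^\alpha\Theta_k\qquad(1\le\rho\le2^k),
\]
where $C''>1$ depends only on $n,s,p,q$. Take $k_0$ and $\eps_0$ from Lemma~\ref{lem:improve} for $2A$ and $\gamma=1/C''$. Choose $C'\ge2^{k_0(n+2)}/\eps_0$ so large that \eqref{eq:induction} holds with $a_k=a$ for $k\le k_0$. Finally choose $\eps_1(A)$ small. For $k>k_0$, the measure associated with $u_{2^{-k}}$ has variation
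\[
2^{k_0(n+1)}D(2^{k_0-k})\le 2^{k_0(n+2)}\Theta_k/C'\le\eps_0\Theta_k
\]
on $Q_{R_0}$. Lemma~\ref{lem:improve}, with $C''\Theta_k$ in place of $\eps$, provides $a_k$.

Both assertions follow from \eqref{eq:induction}, the bound $|a_k-a_{k-1}|\le C\Theta_k$ and Lemma~\ref{lem:excess}, with $a_*=\lim a_k$.
\end{proof}

\section{Homogeneous affine approximation}\label{sec:hom}
In this section, $\nabla v$ denotes the classical spatial gradient at the points where it exists. Since regular solutions are Lipschitz, these points have full measure in each time slice.

\begin{lemma}\label{lem:regularpoint}
Let $v$ be a regular solution.
\begin{enumerate}[\rm(a)]
\item If $\nabla v(0)$ exists, then $E(v,\nabla v(0);r)\to0$ as $r\to0$.
\item There is $\delta_0>0$ such that, if $f=0$ in $Q_1$ and $E(v,a;1)\le\delta_0$ with $1/2\le|a|\le1$, then
\[
|\nabla v(x,t)-\nabla v(x',t')|\le C\big(|x-x'|+|t-t'|^{1/\sigma}\big)^\alpha\qquad\text{in }B_{1/2}\times[-2^{-\sigma},0].
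\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v$ is Lipschitz in $(x,t)$ and $\sigma>1$, the functions $v_r-v_r(0)$ tend to $\nabla v(0)\cdot x$ and are bounded by $C(v)\jb x$ for $-1\le t\le0$. Dominated convergence gives (a).

For (b), apply Proposition~\ref{prop:linear} to $v^{z,1/2,1}$ for each $z\in Q_{1/2}$. We obtain bounded vectors $a_*(z)$ with $\|v^{z,r,1}-a_*(z)\cdot x\|_*\le Cr^\alpha$ for $r\le1/2$. If $t'\le t$ and $r:=|x-x'|+|t-t'|^{1/\sigma}\le1/4$, then $Q_r(z')\subset Q_{2r}(z)$. So Lemma~\ref{lem:excess} gives $|a_*(z)-a_*(z')|\le Cr^\alpha$. By (a), $\nabla v=a_*$ almost everywhere on each slice, and hence everywhere.
\end{proof}

\subsection{Rigidity at a maximum of the gradient}
\begin{lemma}\label{lem:rigidity}
Let $v\in C(\R^n\times(-\infty,0])$ be $1$-Lipschitz in $x$ and solve $\partial_tv+(-\Delta_p)^sv=0$ in the sense of distributions for $t<0$. Suppose that $\nabla v$ is H\"older continuous in some cylinder $Q_{r_0}$ and that $e:=\nabla v(0)$ is a unit vector. Then $v=e\cdot x+v(0)$.
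\end{lemma}

\begin{proof}
Let $\omega:=1-\partial_ev\ge0$. The main point is to show that
\begin{equation}\label{eq:claim}
\omega(\cdot,0)=0\quad\text{a.e. in the open set }\{v(\cdot,0)\ne v(0)\}.
\end{equation}
Suppose not. Then $\int\chi\,\omega(\cdot,0)>0$ for some smooth $\chi$ with $0\le\chi\le1$ and compact support in that set. The function $t\mapsto\int\chi\,\omega(\cdot,t)$ is continuous, by an integration by parts. So we can fix $r,c>0$ such that $\partial_ev\ge1/2$ in $Q_{3r}$, $\chi=0$ in $B_{2r}$, and
\begin{equation}\label{eq:source}
|v(x,t)-v(y,t)|\ge c,\qquad \int\chi\,\omega(\cdot,t)\ge c\qquad\text{for }(x,t)\in Q_r,\ y\in\supp\chi .
\end{equation}
In Steps 1--3 the constants may depend on $v$, $\chi$ and $r$. They do not depend on the small parameters $\eta$ and $\eps$.

\smallskip\noindent\textbf{Step 1: difference quotients.}
Let $\omega_\eta:=1-(v(x+\eta e,t)-v(x,t))/\eta\in[0,2]$. It satisfies
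\begin{gather*}
\int\partial_t\omega_\eta\,\varphi=\iint F\,\delta\varphi\,K,\qquad
F:=\frac{J(\delta v-\eta\,\delta\omega_\eta)-J(\delta v)}\eta=-\mathbb A\,\delta\omega_\eta,\\
\mathbb A:=(p-1)\int_0^1|\delta v_\theta|^{p-2}\dd\theta,\qquad v_\theta:=(1-\theta)v+\theta v(\cdot+\eta e,\cdot).
\end{gather*}
For $(x,t)\in Q_r$ and $\rho>0$ we have $\int_{B_\rho(x)\cap B_{2r}}\mathbb A\dd y\le C\rho^{n+p-2}$. For $p\ge2$ this follows from the Lipschitz bound. For $p<2$ it follows by integrating along lines parallel to $e$, on which $v_\theta$ has slope at least $1/2$. Hence
\begin{equation}\label{eq:Abound}
\int_{B_{2r}}\mathbb A\,|h|^2K\dd y\le C.
\end{equation}

\smallskip\noindent\textbf{Step 2: long range interactions.}
We claim that there is $c_0>0$ such that, for small $\eta$ and $\eps$,
\begin{equation}\label{eq:good}
\int_{|y|>2r}F\,K\dd y\ge c_0\qquad\text{if }(x,t)\in Q_r\text{ and }\omega_\eta(x,t)\le\eps.
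\end{equation}
Let $M_\pm:=\int_{|y|>2r}F_\pm K\dd y$. By \eqref{eq:source}, $\mathbb AK\ge c$ for $y\in\supp\chi$. Thus $M_+\ge c\int\chi(\omega_\eta-\eps)\dd y\ge c$. If $p\ge2$, then $F_-\le C\eps|h|^{p-2}$, so $M_-\le C\eps$ and \eqref{eq:good} follows.

If $p<2$, we compare $F$ with
\[
F^0:=\frac{J(v(x)-v(y+\eta e))-J(\delta v)}\eta=\frac{J\big(\delta v-\eta(1-\omega_\eta(y))\big)-J(\delta v)}\eta .
\]
Moving the difference quotient in $y$ onto $K\mathbf 1_{\{|y|>2r\}}$ shows that $|\int_{|y|>2r}F^0K\dd y|\le C$. Since $\omega_\eta(x)\le1$, we have $F^0\le F$. Therefore $\int_{|y|>2r}F^0_-K\dd y\le M_++C$. Where $F<0$, we have $0<\delta\omega_\eta\le\eps$ and $1-\omega_\eta(y)\ge1/2$. The relation $|J(b+d)-J(b)|\simeq|d|(|b|+|d|)^{p-2}$ then gives $F_-\le C\eps^{p-1}F^0_-$. Hence $M_-\le C\eps^{p-1}(M_++C)$, and \eqref{eq:good} follows again.

\smallskip\noindent\textbf{Step 3: decay of level sets.}
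Let $0\le\zeta\le1$ be smooth, equal to one on $Q_{r/2}$, and zero outside $Q_r$ for $t\le0$. For $0\le l\le\eps$, put
\[
\varphi:=(\eps\zeta-l-\omega_\eta)_+,\qquad V(l):=\iint_{\{t<0\}}\varphi,
\]
so that $-V'(l)=|\{\varphi>0\}|$ for almost every $l$. Testing with $\varphi$, after a mollification in time, gives
\[
\int_{-\infty}^0\iint F\,\delta\varphi\,K\le\eps\iint|\partial_t\zeta|\varphi\le C\eps V(l).
\]
We can write $\delta\varphi=\theta(\eps\delta\zeta-\delta\omega_\eta)$ with $\theta\in[0,1]$. Thus $F\delta\varphi\ge-\eps^2\mathbb A|\delta\zeta|^2$, and $F\delta\varphi=0$ unless $\varphi^\vee>0$. We use this and \eqref{eq:Abound} on $B_{2r}\times B_{2r}$, and \eqref{eq:good} for the other pairs. The result is
\[
2c_0V(l)\le C\eps V(l)-C\eps^2V'(l).
\]
For small $\eps$ it follows that $V(\eps/2)\le e^{-c/\eps}V(0)$. Letting $\eta\to0$, we obtain
\[
\iint_{Q_{r/2}}(\eps/2-\omega)_+\le Ce^{-c/\eps}.
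\]
But $\omega$ is H\"older continuous and $\omega(0)=0$, so the left hand side is at least a power of $\eps$. This contradiction proves \eqref{eq:claim}.

\smallskip\noindent\textbf{Step 4: the final time.}
Near the origin the set $\{v(\cdot,0)=v(0)\}$ is negligible. So $\omega(\cdot,0)$ vanishes near the origin, and $\nabla v(\cdot,0)=e$ there. We may then apply \eqref{eq:claim} with centre $(\rho e,0)$ for a small $\rho>0$, where $v$ takes a different value. The two conclusions together give $\partial_ev(\cdot,0)=1$ almost everywhere. Since $|\nabla v|\le1$, we get $v(x,0)=e\cdot x+v(0)$.

\smallskip\noindent\textbf{Step 5: earlier times.}
Testing with a mollifier at scale $\rho$ gives $|v(x,t)-v(x,0)|\le2\rho+C\rho^{1-\sigma}|t|$. Hence $g:=v-e\cdot x-v(0)$ satisfies $|g|\le C|t|^{1/\sigma}$. As $g$ is nonincreasing in the direction $e$, the limits $g^\pm(x,t):=\lim_{k\to\pm\infty}g(x+ke,t)$ exist, and $g^+\le g\le g^-$. The functions $e\cdot x+g^\pm$ are $1$-Lipschitz in $x$, with derivative one in the direction $e$. So $g^\pm$ depend only on $t$. By dominated convergence, $e\cdot x+g^\pm$ solve the equation, so $g^\pm$ are constant. The bound $|g^\pm|\le C|t|^{1/\sigma}$ gives $g^\pm=0$, and hence $g=0$.
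\end{proof}

\begin{lemma}\label{lem:flat}
For $M\ge1$ and $\delta>0$ there is $\eta\in(0,1/2)$ with the following property. Let $v$ be a regular solution with $f=0$ and $|\nabla v|\le1$ in $Q_1$, and with $\|v\|_*\le M$. If $a:=\nabla v(0)$ exists and $|a|\ge1-\eta$, then $E(v,a;r)\le\delta$ for $0<r\le\eta$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\delta_0$. Suppose that there are counterexamples $v_j$ with $\eta_j\to0$ and $a_j\to e$, $|e|=1$. By Lemma~\ref{lem:regularpoint}(a), there is $r_j\le\eta_j$ such that $E(v_j,a_j;\cdot)$ exceeds $\delta$ at $r_j$ but not at $r_j/2$. Replace $v_j$ by $(v_j)_{r_j}$. Using Lemma~\ref{lem:excess}(d), we then have
\[
E(v_j,a_j;1/2)\le\delta<E(v_j,a_j;1),\qquad E(v_j,a_j;\rho)\le C(M)\quad(\rho\le1/r_j).
\]
Define $w_j$ by \eqref{eq:wG} with $\eps=1$. These functions are $2$-Lipschitz in $x$ on $Q_{1/r_j}$, and $\overline{w_j}=0$. By \eqref{eq:remainder} and Lemma~\ref{lem:far}, $\frac{\mathrm d}{\mathrm dt}\int w_j\varphi$ is bounded in $L^q$ on bounded time intervals for each test function $\varphi$. So a subsequence converges locally uniformly to a function $w$.

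By \eqref{eq:farsmall} we may pass to the limit in \eqref{eq:remainder}. It follows that
\[
v:=e\cdot x+w-\int_0^t\cE(e\cdot x+w,\phi)\dd t'
\]
is a solution for $t<0$ which is $1$-Lipschitz in $x$. By Lemma~\ref{lem:regularpoint}(b), the gradients $\nabla v_j$ are uniformly H\"older continuous in $Q_{1/8}$. Thus $\nabla v$ is H\"older continuous there, and $\nabla v(0)=e$. Lemma~\ref{lem:rigidity} and $\overline w=0$ give $w=0$. Together with Lemma~\ref{lem:tails}, this shows that $E(v_j,a_j;1)\to0$, a contradiction.
\end{proof}

\subsection{The Lipschitz bound}
\begin{lemma}\label{lem:lipschitz}
Let $v$ be a regular solution with $f=0$ in $Q_1$ and $\|v\|_*\le M$. Then $|\nabla v|\le\Lambda_M$ in $Q_{1/2}$, where $\Lambda_M\ge1$ depends only on $n,s,p,q$ and $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excess}(a), $|a|\le C_*(E(g,a;r)+E(g,0;r))$ for all $g$, $a$ and $r$. Let $\eta$ be given by Lemma~\ref{lem:flat} for $M=1$ and $\delta=1/(4C_*)$. Put $\gamma:=2N_0/\vartheta$ and fix $c\in(0,1)$ with $(1-c)^{1+\gamma}\ge1-\eta$. Let
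\[
d(x,t):=\min\{1-|x|,1+t\},\qquad S:=\sup_{Q_1}d^\gamma|\nabla v|<\infty.
\]
We must bound $S$, and may assume $S\ge1$. Choose $z_0$ with $d_0^\gamma|\nabla v(z_0)|\ge(1-c)S$, where $d_0:=d(z_0)$. Set
\[
\lambda:=S((1-c)d_0)^{-\gamma}\ge1,\qquad \widetilde v:=(v^{z_0,cd_0,1})^{0,r_\lambda,\lambda}.
\]
In $Q_{cd_0}(z_0)$ we have $d\ge(1-c)d_0$ and hence $|\nabla v|\le\lambda$. So $|\nabla\widetilde v|\le1$ in $Q_1$ and $|\nabla\widetilde v(0)|\ge1-\eta$. By Lemma~\ref{lem:excess}(b) and (c),
\[
\|\widetilde v\|_*\le C\lambda^{-\vartheta/2}d_0^{-N_0}M\le CMS^{-\vartheta/2}.
\]
Either the right hand side exceeds one, or Lemma~\ref{lem:flat} applies and gives
\[
\frac12\le|\nabla\widetilde v(0)|\le\frac14+C_*E(\widetilde v,0;\eta)\le\frac14+CMS^{-\vartheta/2}.
\]
In both cases $S\le CM^{2/\vartheta}$.
\end{proof}

\subsection{Uniform differentiability}
\begin{lemma}\label{lem:unif}
For $M\ge1$ and $\delta>0$ there is $\theta\in(0,1/2)$ with the following property. If $v$ is as in Lemma~\ref{lem:lipschitz}, then there is $a$ with $|a|\le\Lambda_M$ and $E(v,a;r)\le\delta$ for $0<r\le\theta$.
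\end{lemma}

\begin{proof}
Let $\Lambda(\rho):=\sup_{Q_\rho}|\nabla v|$. By Lemmas~\ref{lem:lipschitz} and~\ref{lem:excess}(d), $\Lambda(\rho)\le\Lambda_M$ and $\|v_\rho\|_*\le C(M)$ for $\rho\le1/2$. By Lemma~\ref{lem:excess}(d) again, there is $\delta_1=\delta_1(M,\delta)\in(0,1)$ such that, for $\rho\le1/2$,
\begin{equation}\label{eq:smallslope}
\Lambda(\rho)\le\delta_1\quad\Longrightarrow\quad E(v,0;r)\le\delta\quad\text{for }r\le\delta_1\rho.
\end{equation}
Let $\eta,\nu\in(0,1/2)$ be chosen below, depending only on $M$ and $\delta$. Put $\rho_k:=\nu^k/2$ and fix $k_1$ with $(1-\eta)^{k_1}\Lambda_M\le\delta_1$. If $\Lambda(\rho_{k_1})\le\delta_1$, we conclude by \eqref{eq:smallslope}. Otherwise there is $k<k_1$ with
\[
\lambda:=\Lambda(\rho_k)\in[\delta_1,\Lambda_M],\qquad \Lambda(\rho_{k+1})>(1-\eta)\lambda.
\]
Replace $v$ by $v_{\rho_k}$. Then $|\nabla v|\le\lambda$ in $Q_1$, and there is $z_1=(x_1,t_1)\in Q_\nu$ at which $a:=\nabla v(z_1)$ satisfies $|a|\ge(1-\eta)\lambda$.

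From now on the constants depend on $M$ and $\delta_1$. Fix $c>0$ with $Q_c^\lambda\cup Q_c^{1/\lambda}\subset Q_{1/2}$. Then $\|v^{z_1,c,\lambda}\|_*\le M'$ for some $M'=M'(M,\delta_1)$. Given $\delta_2>0$, let $\eta\le\delta_2$ be as in Lemma~\ref{lem:flat} for $M'$ and $\delta_2$. With $g:=v-a\cdot x$, that lemma gives $\|g^{z_1,c\eta,\lambda}\|_*\le\delta_2$. By Lemma~\ref{lem:excess}(b),
\[
\|g^{z_1,r,1}\|_*\le C\delta_2\qquad\text{for }r:=c^2\eta.
\]
We now move the centre to the origin, taking $\nu\le r$. The last bound controls the contribution to $\|g_r\|_*$ of the times before $t_1$. The later times form a fraction at most $(\nu/r)^\sigma$ of the interval, and there we use the pointwise bounds in Lemma~\ref{lem:excess}(d). Thus
\[
E(v,a;r)\le C\big(\delta_2+r^{2\alpha}+(\nu/r)^{\sigma/\ell}\big).
\]
Let $A:=\max\{2/\delta_1,\Lambda_M\}$. We choose first $\delta_2$ and then $\nu$ so that the right hand side is at most $\min\{\eps_1(A),\delta/C_1(A)\}$. Proposition~\ref{prop:linear} gives $E(v,a;r')\le\delta$ for all $r'\le r$. So $\theta:=\rho_{k_1}\min\{\delta_1,r\}$ works in both cases.
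\end{proof}

\section{Pointwise potential estimates}\label{sec:potential}

\subsection{The stopping argument}
\begin{lemma}\label{lem:coarse}
For $M\ge1$ there is $A_M\ge1$ with the following property. For every $\delta>0$ there are $\theta\in(0,1/2)$ and $\eps>0$ such that each SOLA $u$ near $Q_1$ with $\|u\|_*\le M$ and $|\mu|(Q_1)\le\eps$ satisfies $E(u,a;\theta)\le\delta$ for some $a$ with $|a|\le A_M$.
\end{lemma}

\begin{proof}
Let $\eps\le1/2$. By Lemma~\ref{lem:approx} there is a regular solution $\widetilde u$, with datum $f$, such that $\|u-\widetilde u\|_*\le\eps$ and $\iint_{Q_1}|f|\le2\eps$. Take $\chi\in C_c^\infty(B_1\times(-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $Q_{1/2}$. Let $v$ be the regular solution with datum $(1-\chi)f$. By Lemma~\ref{lem:comparison}, $\|u-v\|_*\le C\eps^{1/q}$. In particular $\|v_{1/2}\|_*\le CM$.

Given $\delta'>0$, Lemma~\ref{lem:unif} provides $\theta=\theta(M,\delta')$ and $a$ with $|a|\le\Lambda_{CM}=:A_M$ and $E(v,a;\theta)\le\delta'$. Hence $E(u,a;\theta)\le C\delta'+C\theta^{-N_0}\eps^{1/q}$. We choose first $\delta'$ and then $\eps$.
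\end{proof}

\begin{proposition}\label{prop:main}
Let $M\ge1$, and let $u$ be a SOLA near $Q_1$ with $\|u\|_*\le M$.
\begin{enumerate}[\rm(a)]
\item There are $\eps_2(M)>0$ and $C_2(M)\ge1$ such that $\Sigma(1)\le\eps_2(M)$ implies $\|u_r\|_*\le C_2(M)$ for $0<r\le1$.
\item For every $\delta>0$ there are $\eps,\theta>0$, depending on $M$ and $\delta$, with the following property. If $\Sigma(1)\le\eps$, then there is $a$ with $E(u,a;r)\le\delta$ for $0<r\le\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $c_1\in(0,1)$ such that $|a|\le c_1$ and $E(u,a;r)\le c_1$ imply $\|u_r\|_*\le1$. Let $A:=\max\{A_M,1/c_1\}$. Take $\theta$ and $\eps$ from Lemma~\ref{lem:coarse} for $\delta=\min\{c_1,\eps_1(A)/2\}$. Choose $\eps_2(M)$ so that $\Sigma(r)\le\min\{\eps,\eps_1(A)/2\}$ for all $r\le1$.

Suppose that $\|u_{\theta^k}\|_*\le M$, as is the case for $k=0$. Lemma~\ref{lem:coarse} gives $a$ with $|a|\le A$ and $E(u,a;\theta^{k+1})\le\delta$. If $|a|\le c_1$, then $\|u_{\theta^{k+1}}\|_*\le1\le M$, and we repeat the step. If $|a|>c_1$, we stop, since Proposition~\ref{prop:linear} bounds $E(u,a;r)$ for all $r\le\theta^{k+1}$. Whether or not the process stops, Lemma~\ref{lem:excess} covers the intermediate radii.

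(b) We first find $\delta_1,\theta_1>0$, depending on $\delta$, such that every SOLA near $Q_1$ satisfies
\begin{equation}\label{eq:staysmall}
\|u\|_*+\Sigma(1)\le\delta_1\quad\Longrightarrow\quad\|u_r\|_*\le\delta\quad\text{for }r\le\theta_1.
\end{equation}
Let $\lambda\ge1$, fix $c>0$ with $Q_c^{1/\lambda}\subset Q_1$, and put $\widetilde u:=u^{0,c,1/\lambda}$. If $\delta_1$ is small, depending on $\lambda$, then (a) applies to $\widetilde u$ with $M=1$. Since $u_{cr_\lambda r}=(\widetilde u_r)^{0,r_\lambda,\lambda}$, Lemma~\ref{lem:excess}(c) gives $\|u_{cr_\lambda r}\|_*\le C\lambda^{-\vartheta/2}C_2(1)$ for $r\le1$. A large $\lambda$ yields \eqref{eq:staysmall}.

Now fix $c_2\in(0,1)$ such that $|a|\le c_2$ and $E(u,a;r)\le c_2$ imply $\|u_r\|_*\le\delta_1/2$. Let $A:=\max\{A_M,1/c_2\}$. If $\Sigma(1)$ is small, Lemma~\ref{lem:coarse} gives a radius $\theta_2=\theta_2(M,\delta)$ and a vector $a$ with $|a|\le A$ and
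\[
E(u,a;\theta_2)\le\min\Big\{c_2,\ \frac{\eps_1(A)}2,\ \frac\delta{2C_1(A)}\Big\}.
\]
We apply to $u_{\theta_2}$ the implication \eqref{eq:staysmall} if $|a|\le c_2$, and Proposition~\ref{prop:linear} otherwise.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $u$ by $u^{z_0,R/2,\lambda}$. Then $\|u\|_*\le M$ for a constant $M=M(n,s,p,q)$. If the constant in the theorem is large enough, also $\Sigma(1)\le\eps_2(M)$. Proposition~\ref{prop:main}(a) gives $\|u_r\|_*\le C_2(M)$ for all $r\le1$.

Since the potential is finite, $\Sigma(r)\to0$ as $r\to0$. So Proposition~\ref{prop:main}(b), with $C_2(M)$ in place of $M$, applies to $u_r$ for small $r$. For each $\delta>0$ we obtain $a_\delta$ such that $E(u,a_\delta;r)\le\delta$ for all small $r$. By Lemma~\ref{lem:excess}(a), $|a_\delta-a_{\delta'}|\le C(\delta+\delta')$. Hence $a_\delta\to a_*$, where
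\begin{equation}\label{eq:expansion}
\lim_{r\to0}E(u,a_*;r)=0,\qquad |a_*|\le CC_2(M).
\end{equation}
We scale back, using Lemma~\ref{lem:excess}(b) to pass to standard cylinders. This gives \eqref{eq:gradient} with $a=\lambda a_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For $\lambda\ge1$, Lemma~\ref{lem:excess}(c) and the identity $\lambda r_\lambda^{n+1}=\lambda^\vartheta$ give
\[
\cN_\lambda(u;z_0,r_\lambda R)\le C\lambda^{-\vartheta}\cN_1(u;z_0,R),\qquad
\lambda^{-1}\Ipot^\mu_\lambda(z_0,r_\lambda R)\le\lambda^{-\vartheta}\Ipot_1^\mu(z_0,R).
\]
Theorem~\ref{thm:main} with $\lambda^\vartheta=C[1+\cN_1(u;z_0,R)+\Ipot_1^\mu(z_0,R)]$ proves \eqref{eq:explicit}.

Suppose that the potential tends to zero locally uniformly. On a compact set we can then use the same $R$ and $\lambda$ at all points. The rate of convergence in \eqref{eq:expansion} depends only on the rate at which $\Sigma(r)\to0$. Therefore $\|u^{z,r,1}-\nabla u(z)\cdot x\|_*\to0$ locally uniformly in $z$. It follows that the continuous functions
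\[
z\longmapsto-\int_{-1}^0\int u^{z,r,1}\,\nabla\phi\dd x\dd t
\]
converge locally uniformly to $\nabla u$. They are the spatial gradients of mollifications of $u$. So $\nabla u$ is continuous and is the weak gradient.

Finally, Fubini's theorem gives
\begin{equation}\label{eq:kernel}
\Ipot_\lambda^\mu(z_0,R)\le\frac1{n+1}\int_{Q^\lambda_R(z_0)}\max\big\{|x-x_0|,(\lambda^{p-2}(t_0-t))^{1/\sigma}\big\}^{-n-1}\dd|\mu|,
\end{equation}
with equality if $R=\infty$. The kernel lies in $L^{(n+\sigma)/(n+1),\infty}(\R^{n+1})$. Hence $\Ipot_1^\mu(z_0,R)\le C\|\mu\|_{L^{(n+\sigma)/\beta,1}(Q_R(z_0))}$, and this tends to zero locally uniformly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cauchy}]
The $u_j$ are regular solutions with $\|f_j\|_{L^1}\le m$. Fix $z_0$. For large $R$, Lemma~\ref{lem:comparison} allows us to apply Lemma~\ref{lem:compact} to $u_j^{z_0,R,1}$, with $\eps=1$ and a fixed unit vector $a$. So $u_j-b_j(t)$ is relatively compact in $L^1(Q_{R/4}(z_0))$, where $b_j$ is a weighted average of $u_j$ at scale $R$. By \eqref{eq:contraction}, $|b_j|\le CmR^{-n}$. Since $R$ and $z_0$ are arbitrary, $(u_j)$ is relatively compact in $L^1_{\rm loc}(\R^{n+1})$.

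As noted after Lemma~\ref{lem:comparison}, every almost everywhere limit $u$ is a SOLA. By that lemma and Fatou's lemma, $\cN_\lambda(u;z_0,R)\to0$ as $R\to\infty$. So Theorem~\ref{thm:main} gives \eqref{eq:global}.

Let $r:=(n+\sigma)/(n+1)>1$. The kernel in \eqref{eq:kernel} has $L^{r,\infty}$ norm $C\lambda^{(2-p)/r}$. Hence
\[
|\{C\,\Ipot^\mu_\lambda(\cdot,\infty)>\lambda\}|\le C\lambda^{2-p}(m/\lambda)^r,
\]
which gives the bound for the level sets. If $\mu$ is concentrated on $\{t=0\}$, then $\Ipot_\lambda^\mu(z_0,\infty)\le m(\lambda^{p-2}t_0)^{-(n+1)/\sigma}$. We take $\lambda^{sp+n(p-2)}=Cm^\sigma t_0^{-n-1}$ in \eqref{eq:global}. Continuity follows from Theorem~\ref{thm:cont}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
By definition, $u$ is the limit in $L^{p-1}(\R^n)$ of solutions $u_j\in W^{s,p}(\R^n)$ with smooth data $\nu_j$, which converge weakly to $\nu$ and satisfy $\limsup_j|\nu_j|(B)\le|\nu|(\overline B)$ for every ball $B$. So $u$ is a SOLA of \eqref{eq:main} in $\Omega\times\R$ with $\mu=\nu\otimes\mathrm dt$. Let $\mathcal I$ and $\mathcal A$ be the two terms on the right hand side of the claimed estimate, without the constants. Then $\Ipot^\mu_\lambda(z_0,R)=\lambda^{2-p}\mathcal I$. H\"older's inequality gives
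\[
\cN_\lambda(u;z_0,R)\le C(\lambda^{1-p}\mathcal A)^{1/(p-1)}+C\lambda^{1-p}\mathcal A.
\]
Thus Theorem~\ref{thm:main} applies whenever $\lambda^{p-1}>C(\mathcal I+\mathcal A)$.
\end{proof}

\section{Counterexamples outside the range}\label{sec:counter}
We now prove Theorem~\ref{thm:sharp}. In both of its cases we have $1<p<2$ and $1<\sigma<2$.

\subsection{The case \texorpdfstring{$sp<n(2-p)$}{sp<n(2-p)}}
Let $u$ solve the equation with $\mu=0$ in $\R^n\times(0,\infty)$, with initial datum $0\ne u_0\in C_c^\infty(\R^n)$. By the contraction property, $u$ is bounded, Lipschitz in $x$, and bounded in $L^1(\R^n)$ uniformly in time. Fix $z_0$ and define $R$ by $\lambda^{2-p}R^\sigma=t_0/2$. Then
\[
\cN_\lambda(u;z_0,R)\le\frac{C}{\lambda R^{n+1}}=C(t_0)\,\lambda^{(n(2-p)-sp)/\sigma}\longrightarrow0\qquad\text{as }\lambda\to0.
\]
The assertion of Theorem~\ref{thm:main} would give $\nabla u\equiv0$, and so $u\equiv0$ for $t>0$. This contradicts $u(t)\to u_0$ in $L^2(\R^n)$.

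\subsection{The case \texorpdfstring{$sp<1$}{sp<1}}
Write $x=(x_1,x')$, and let $L$ be the operator \eqref{eq:L} with $a=e_1$. For a function $f$, put $\Ipot(f):=\Ipot_1^f(0,\infty)$. By \eqref{eq:kernel} this is a weighted $L^1$ norm on $\{t<0\}$, and
\begin{equation}\label{eq:bounded}
\Ipot(f)\le CT^{1-1/\sigma}\|f\|_{L^\infty}\qquad\text{if }f=0\text{ for }t<-T.
\end{equation}
In particular, $\Ipot$ is continuous under bounded pointwise convergence of such functions.

We first show that, in the linearized equation, mass placed far away along $\{x_1=0\}$ can change the slope at almost no cost.

\begin{lemma}\label{lem:cheap}
Let $p-1<sp<1$ and $\delta>0$. There is $\psi\in C_c^\infty(\R^{n+1})$, equal to $x_1$ near the origin, such that $\Ipot(\partial_t\psi+L\psi)<\delta$.
\end{lemma}

\begin{proof}
On functions of $x_1$ alone, $L$ acts as $L_1=c|\partial_1|^\sigma$. For $\chi\in C_c^\infty(\R^{n-1})$ and $g\in C_c^\infty(\R^2)$, a direct computation gives
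\begin{equation}\label{eq:product}
\begin{aligned}
(\partial_t+L)\big[\chi(x'/R)g(x_1,t)\big]&=\chi(x'/R)(\partial_t+L_1)g\\
&\quad+R^{-1-sp}\int_\R g(x_1-h_1,t)\,|h_1|^{p-2}\,\Xi_\chi\Big(\frac{x'}R,\frac{h_1}R\Big)\dd h_1,
\end{aligned}
\end{equation}
where
\[
\Xi_\chi(y',\zeta):=(p-1)\int_{\R^{n-1}}\frac{2\chi(y')-\chi(y'+k)-\chi(y'-k)}{(\zeta^2+|k|^2)^{(n+sp)/2}}\dd k.
\]
Since $1+sp<2$, the function $\Xi_\chi$ is bounded and continuous.

Take $\chi_1$ equal to one near $0$, and $g_1$ equal to $x_1$ near $0$. Take $\chi_2\ge0$ supported in $\{1<|x'|<2\}$ and normalized by $\Xi_{\chi_2}(0,0)=-1$. Let $F:=(\partial_t+L_1)g_1$. In one dimension, $|x_1|^{p-2}$ is a multiple of the Riesz kernel of order $p-1$. Hence $F=|\cdot|^{p-2}*g_0$ with $g_0:=c|\partial_1|^{p-1}F$. The function $g_0$ is smooth, compactly supported in time, and $O(\jb{x_1}^{-p})$. Since $|\cdot|^{p-2}\in L^1+L^\infty$, cutting off $g_0$ and using \eqref{eq:bounded} gives $g_2\in C_c^\infty(\R^2)$ with
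\[
\Ipot\big(F-|\cdot|^{p-2}*g_2\big)<\delta .
\]
Now set
\[
\psi:=\chi_1(x'/R)\,g_1(x_1,t)+R^{1+sp}\chi_2(x'/R)\,g_2(x_1,t).
\]
By \eqref{eq:product}, $(\partial_t+L)\psi$ is a sum of four terms. One of them is $R^{1+sp}\chi_2(x'/R)(\partial_t+L_1)g_2$. Its potential is at most
\[
CR^{1+sp}R^{n-1}R^{-n-1}\|(\partial_t+L_1)g_2\|_{L^1(\R^2)}=CR^{sp-1}.
\]
The sum of the other three converges boundedly to $F-|\cdot|^{p-2}*g_2$ as $R\to\infty$. So a large $R$ works.
\end{proof}

The same gain is available for the nonlinear equation. Let $U:=x_1+\eps\psi$ and $f^\eps:=\partial_tU+(-\Delta_p)^sU$. Then
\[
\frac{f^\eps}\eps=\partial_t\psi+(p-1)\int_0^1\!\int_{\R^n}\big(2\psi(x)-\psi(x+h)-\psi(x-h)\big)|A_\theta(h)|^{p-2}K\dd h\dd\theta,
\]
where $A_\theta(h):=\theta(U(x)-U(x-h))+(1-\theta)(U(x+h)-U(x))$. For small $\eps$ we have $\partial_{h_1}A_\theta\ge1/2$. Hence $\fint_{B_\rho}|A_\theta|^{(p-2)r}\dd h\le C\rho^{(p-2)r}$ for all $\rho>0$ and a fixed $r>1$. Moreover $A_\theta\to h_1$ as $\eps\to0$. By Vitali's theorem, $f^\eps/\eps$ converges boundedly to $(\partial_t+L)\psi$. So we can fix $\eps\in(0,1)$, depending on $\delta$, such that
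\begin{equation}\label{eq:onestep}
\Ipot(f^\eps)\le\delta\eps .
\end{equation}

It remains to repeat this step at well separated scales. Let $\Lambda>1$ be given. We start from
\[
u_0:=a_0\max\{-2,\min\{x_1,2\}\},\qquad 0<a_0<1.
\]
This is a weak solution in $B_{3/2}\times\R$ with a datum $f_0$ bounded by $Ca_0^{p-1}$. We fix $a_0$ so small that $\Ipot_1^{f_0}(0,1)\le1/(2\Lambda)$, and so that $\cN_1(u;0,1)\le1$ whenever $|u|\le3a_0$.

Suppose that $u_k$ is a Lipschitz weak solution with bounded datum $f_k$, and that $u_k=a_kx_1$ near the origin, where $a_k:=(1+\eps)^ka_0\le\Lambda$. For a small $r>0$, put
\[
u_{k+1}:=u_k+\Psi,\qquad \Psi(x,t):=\eps a_kr\,\psi\big(x/r,\,a_k^{p-2}t/r^\sigma\big).
\]
Then $u_{k+1}=a_{k+1}x_1$ near the origin. We have $(a_kx_1+\Psi)^{0,r,a_k}=U$. By \eqref{eq:onestep} and \eqref{eq:kernel}, the datum $f^\Psi$ of $a_kx_1+\Psi$ satisfies $\Ipot(f^\Psi)\le C(a_0,\Lambda)\delta\eps$. Furthermore,
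\[
f_{k+1}-f_k-f^\Psi=2\int\big[J(\delta u_k+\delta\Psi)-J(\delta u_k)-J(a_kh_1+\delta\Psi)+J(a_kh_1)\big]K\dd y.
\]
The bracket is $O(r^{p-1})$. It vanishes unless $|t|\le Cr^\sigma$ and $|h|\ge c$, with constants independent of $r$. By \eqref{eq:bounded}, the potential of this difference tends to zero with $r$. We choose $r$ so small that it is at most $\delta\eps$ and that $|\Psi|\le2^{-k-1}a_0$.

After $k\le C(a_0,\Lambda)/\eps$ steps we reach $a_k>\Lambda$. The function $u:=u_k$ then satisfies
\[
|\nabla u(0)|>\Lambda,\qquad \cN_1(u;0,1)\le1,\qquad \Ipot_1^{f_k}(0,1)\le\frac1{2\Lambda}+C(a_0,\Lambda)\,\delta .
\]
If $\delta$ is chosen small, depending on $a_0$ and $\Lambda$, the potential is at most $1/\Lambda$. So the assertion of Theorem~\ref{thm:main} fails for $C=\Lambda$. As $\Lambda$ was arbitrary, Theorem~\ref{thm:sharp} is proved. \qed

\end{document}
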